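\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Lo}{\mathbb L}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\vol}{\mathrm{vol}}

\begin{document}

\begin{center}
{\Large\bf Flat submanifolds with Lorentzian normal bundle,\\
isometric immersions of spheres and\\
conformally flat hypersurfaces}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\section{Introduction}

This paper settles the three-dimensional case of two classical global problems of submanifold theory. We prove that every isometric immersion of the unit sphere $S^3$ into $\R^5$ has an umbilical normal direction at every point. Consequently, near each point of a dense open set, it is the restriction of an isometric immersion of a domain of $\R^4$. We also prove that a closed conformally flat hypersurface of $\R^4$ with finite fundamental group has a multiple principal curvature at every point. In higher dimensions the corresponding statements follow from linear algebra at a single point. In dimension three both are false locally.

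The two results come from one theorem, valid in all dimensions. It also gives an analogue of Liebmann's theorem for isometric immersions of $S^n$ into $\R^{2n-1}$ that are real-analytic or have flat normal bundle. All objects below are of class $C^\infty$.

Let $g$ be the metric of the unit sphere $S^n$, $n\ge2$, and let $Q^N(c)$ be the space form of curvature $c<1$. A point is a \emph{weak umbilic} of an isometric immersion $f:S^n\to Q^{n+p}(c)$, with second fundamental form $\alpha$, if there is a unit normal vector $\xi$ at this point such that
\begin{equation}\label{wu}
\la\alpha(X,Y),\xi\ra=\sqrt{1-c}\;g(X,Y).
\end{equation}
If $p\le n-2$, every point is a weak umbilic (O'Neill \cite{ON}, Moore \cite{M77}). This fact underlies the description of the immersions $S^n\to\R^{n+2}$, $n\ge4$, by Erbacher \cite{Er} and Henke \cite{He}, and Moore's theorem on extension to the ball \cite{M96}.

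The codimension $p=n-1$ is different. There are many local immersions without weak umbilics, governed by a generalized elliptic sinh-Gordon equation \cite{M77,DT95}. An immersion of the whole sphere must have at least one weak umbilic \cite{M77} (see also \cite{Br}). The problem is whether it can have any other points. For $n=2$ it cannot, by Liebmann's theorem. For $n\ge3$ the problem has, to our knowledge, remained open. The case $n=3$ is the one missing from the theory in codimension two.

The conformal problem has a parallel history. Cartan \cite{Ca} proved that a conformally flat hypersurface of dimension $n\ge4$ has a principal curvature of multiplicity at least $n-1$. The compact ones were studied on this basis by Kuiper \cite{Ku} and by do Carmo, Dajczer and Mercuri \cite{CDM}. Cartan also found that for $n=3$ there are local examples with three distinct principal curvatures. They correspond to Guichard nets \cite{HJ}. We show that no piece of such an example can occur in a closed hypersurface with finite fundamental group.

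Our starting point is Mokhov's work \cite{Mo} on nonlocal Hamiltonian operators with flat metrics, that is, on flat submanifolds with flat normal bundle of arbitrary signature. He showed that their second fundamental forms are Hessians, and that their Gauss and Ricci equations are homogeneous quadratic relations of associativity type. The nonlocal part of the operator can therefore be multiplied by any constant, which gives a pencil. Both problems above lead to such a pencil on the flat cone $\R^{n+1}\setminus\{0\}$ over $S^n$, with normal signature $(n-1,1)$. We let the parameter of the pencil tend to infinity.

We write Mokhov's equations directly on the sphere. Let $\Lo=\R^{n-1,1}$ be the $n$-dimensional Minkowski space. For a symmetric $\Lo$-valued $2$-tensor $\beta$ on $S^n$ and $w\in\Lo$, define the affinor $A_w$ by $g(A_wX,Y)=\la\beta(X,Y),w\ra$.

\begin{definition}
The tensor $\beta$ is \emph{admissible} if
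\begin{gather}
(\nabla_X\beta)(Y,Z)=(\nabla_Y\beta)(X,Z),\label{C}\\
\la\beta(X,Z),\beta(Y,W)\ra=\la\beta(X,W),\beta(Y,Z)\ra,\label{G}\\
[A_v,A_w]=0\qquad(v,w\in\Lo),\label{R}
\end{gather}
and there is a constant vector $v_0\in\Lo$ such that
\begin{equation}\label{N}
\la\beta(X,Y),v_0\ra=g(X,Y),\qquad \la v_0,v_0\ra\le0 .
\end{equation}
\end{definition}

Relation (\ref{C}) says that $\beta$ is the restriction of the Hessian of an $\Lo$-valued function of degree one on the cone. Then (\ref{G}) and (\ref{R}) are the Gauss and Ricci equations of \cite{Mo} for this function.

We prove that the values of an admissible tensor never span $\Lo$ (Theorem \ref{main}). Where they do, there is a distinguished family of curvature lines with a canonical parameter. The pencil shows that the parameter length of these lines is bounded (Section \ref{bounded}). A divergence-free vector field shows that almost all of them have infinite parameter length (Section \ref{complete}).

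Several ingredients are known. The passage to a Lorentzian normal bundle is due to Moore \cite{M77,M77c}. The canonical coordinates go back to Cartan and Moore. The spectral parameter is familiar from the soliton theory of these immersions \cite{FP,Br,HJ}. Lemma \ref{roots} is a variant of a lemma of Colombini, Jannelli and Spagnolo \cite{CJS}.

Two cases are not decided here. They are non-analytic immersions $S^n\to Q^{2n-1}(c)$, $n\ge4$, whose normal bundle is not flat, and conformally flat hypersurfaces with infinite fundamental group.

\section{Pencil of flat connections}

In Sections 2--5, $\beta$ is an admissible tensor. For $\lambda\in\R$ consider the following linear system for a function $h$, a vector field $k$ and an $\Lo$-valued function $w$:
\begin{equation}\label{lax}
Xh=g(k,X),\qquad \nabla_Xk=-hX+\lambda A_wX,\qquad Xw=-\lambda\,\beta(X,k).
\end{equation}
Fix an auxiliary Euclidean norm on $\Lo$, and put $\|(h,k,w)\|^2=h^2+|k|^2+|w|^2$.

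\begin{lemma}\label{pencil}
For every $\lambda$, the system {\rm(\ref{lax})} has a solution on all of $S^n$ with any prescribed value at a given point. There is a constant $K$, depending only on $\beta$ and the auxiliary norm, such that for $\lambda\geq0$ every solution $\Psi=(h,k,w)$ satisfies
\begin{equation}\label{upper}
\|\Psi(q)\|\le e^{\pi K\lambda}\|\Psi(p)\|\qquad\text{for all }p,q\in S^n.
\end{equation}
\end{lemma}

{\it Proof.} The system defines a connection in $\R\oplus TS^n\oplus\Lo$. We check its three compatibility conditions.

The first equation is compatible because the operator $-hI+\lambda A_w$ is symmetric. For the second equation, (\ref{C}) reduces the condition to
\[
R(X,Y)k=g(k,Y)X-g(k,X)Y-\lambda^2\bigl(A_{\beta(X,k)}Y-A_{\beta(Y,k)}X\bigr).
\]
The first two terms on the right give the curvature of the sphere, and the last one vanishes by (\ref{G}). For the third equation, (\ref{C}) reduces the condition to
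\[
\lambda^2\bigl(\beta(Y,A_wX)-\beta(X,A_wY)\bigr)=0,
\]
which follows from (\ref{R}). Thus the connection is flat. Since $S^n$ is simply connected, its parallel sections exist globally.

The terms of (\ref{lax}) without $\lambda$ preserve $\|\Psi\|$. Hence $|X\|\Psi\|^2|\le2K\lambda\|\Psi\|^2$ for unit vectors $X$, with $K$ independent of $\lambda$. Integration along a shortest geodesic gives (\ref{upper}). \hfill$\square$

\section{Principal normals and canonical coordinates}

By (\ref{R}), at each point there is an orthonormal basis $e_1,\dots,e_n$ such that $\beta(e_i,e_j)=\delta_{ij}\eta_i$. Relations (\ref{G}) and (\ref{N}) give
\begin{equation}\label{orth}
\la\eta_i,\eta_j\ra=0\quad(i\ne j),\qquad \la\eta_i,v_0\ra=1 .
\end{equation}
The numbers $\la\eta_i,\eta_i\ra$ are the eigenvalues of the smooth tensor
$B(X,Y)=\sum_i\la\beta(X,e_i),\beta(Y,e_i)\ra$. Put
\[
D=-\det B\in C^\infty(S^n),\qquad U=\{D\ne0\}.
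\]

\begin{lemma}\label{alg}
{\rm(a)} At a point outside $U$, two of the vectors $\eta_i$ are equal to one and the same null vector $\ell$, and $A_\ell=0$.

{\rm(b)} At a point of $U$, the $\eta_i$ form a basis of $\Lo$. They can be numbered so that
\[
\la\eta_1,\eta_1\ra=-a_1^2,\qquad\la\eta_j,\eta_j\ra=a_j^2\quad(j\ge2),
\]
with all $a_i>0$. In particular $D=(a_1\cdots a_n)^2>0$. Moreover,
\begin{equation}\label{small}
a_2\cdots a_n\le C\,D^{1/(2n)},
\end{equation}
where $C$ does not depend on the point.
\end{lemma}

{\it Proof.} (a) One of the vectors, say $\ell=\eta_1$, is null. It is nonzero by (\ref{orth}). The remaining $n-1$ vectors lie in $\ell^\perp$. Their images in the $(n-2)$-dimensional Euclidean space $\ell^\perp/\R\ell$ are mutually orthogonal, so one of these images is zero. The corresponding $\eta_j$ is proportional to $\ell$, and equals $\ell$ by (\ref{orth}). Finally, $\la\eta_i,\ell\ra=0$ for all $i$, which means that $A_\ell=0$.

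(b) The $\eta_i$ are mutually orthogonal and non-null. Hence they form a basis, and exactly one of them is timelike. By (\ref{orth}), $v_0=\sum_i\eta_i/\la\eta_i,\eta_i\ra$. Therefore
\begin{equation}\label{guich}
\frac1{a_1^2}=|\la v_0,v_0\ra|+\sum_{j\ge2}\frac1{a_j^2}.
\end{equation}
It follows that $a_1\le a_j$ for all $j$, so $a_1\le D^{1/(2n)}$. The $a_i$ are bounded, because $B$ is continuous on $S^n$. Hence (\ref{guich}) also gives $\min_{j\ge2}a_j\le C'a_1$. Estimating the smallest factor of $a_2\cdots a_n$ in this way, and the others by a constant, we obtain (\ref{small}). \hfill$\square$

\medskip

On $U$ the $\eta_i$ are distinct, so $e_i$, $\eta_i$ and $a_i$ can be chosen locally as smooth fields. Let $\theta_1,\dots,\theta_n$ be the dual coframe.

\begin{lemma}\label{closed}
The $1$-forms $a_i\theta_i$ are closed.
\end{lemma}

{\it Proof.} Put $\omega_{ij}(X)=g(\nabla_Xe_i,e_j)$. Then
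\[
(\nabla_X\beta)(e_i,e_i)=X\eta_i,\qquad
(\nabla_X\beta)(e_i,e_j)=\omega_{ij}(X)(\eta_i-\eta_j)\quad(i\neq j).
\]
For distinct $i,j,l$, relation (\ref{C}) becomes
\[
e_j\eta_i=\omega_{ij}(e_i)(\eta_i-\eta_j),\qquad
\omega_{ij}(e_l)(\eta_i-\eta_j)=\omega_{lj}(e_i)(\eta_l-\eta_j).
\]
The scalar product of the first relation with $\eta_i$ gives $e_ja_i=a_i\,\omega_{ij}(e_i)$. The second relation gives $\omega_{ij}(e_l)=0$, since the $\eta_i$ are linearly independent. Hence
\[
d(a_i\theta_i)(e_j,e_i)=e_ja_i-a_i\,\omega_{ij}(e_i)=0,\qquad d(a_i\theta_i)(e_j,e_l)=0 .
\]
\hfill$\square$

\medskip

Thus $U$ has local coordinates $u^1,\dots,u^n$ with $du^i=a_i\theta_i$. The vector $e_1$ is defined up to sign on all of $U$. Let $\widetilde U$ be the double cover of $U$ formed by the two choices of $e_1$. On $\widetilde U$ we have the globally defined vector field and measure
\begin{equation}\label{Z}
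Z=\frac{e_1}{a_1}=\frac{\partial}{\partial u^1},\qquad
m=\sqrt D\,\vol=|du^1\wedge\dots\wedge du^n| .
\end{equation}
The local flow of $Z$ preserves $m$. We call the trajectories of $Z$ the \emph{timelike curvature lines}, since their principal normal $\eta_1$ is timelike.

\section{Boundedness of timelike curvature lines}\label{bounded}

\begin{lemma}\label{short}
If a trajectory of $Z$ is defined on $[0,T]$, then $T\le\pi K$, where $K$ is the constant of Lemma {\rm\ref{pencil}}.
\end{lemma}

{\it Proof.} Choose $e_i$ and $\eta_i$ smoothly along the trajectory. Write a solution of (\ref{lax}) in the form
\[
k=\sum_i k_ie_i,\qquad w=\sum_i w_i\,\frac{\eta_i}{a_i}.
\]
Then $A_wZ=-w_1e_1$ and $\beta(Z,k)=k_1\eta_1/a_1$. So along the trajectory the parameter enters (\ref{lax}) only through
\[
\dot k_1=-\lambda w_1+\dots,\qquad \dot w_1=-\lambda k_1+\dots .
\]
All the remaining terms have coefficients that are continuous on $[0,T]$ and independent of $\lambda$.

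Put $y=(k_1-w_1)/\sqrt2$. Let $z$ be the vector formed by $(k_1+w_1)/\sqrt2$, $h$, and the $k_j,w_j$ with $j\ge2$. The terms with $\lambda$ contribute $\lambda y$ to $\dot y$, contribute $-\lambda z_1$ to the derivative of the first component $z_1$ of $z$, and do not affect the other components. Hence for $\lambda\ge0$ the function $P=y^2-|z|^2$ satisfies
\[
\tfrac12\dot P\ge\lambda y^2-C_1(y^2+|z|^2),
\]
where $C_1$ depends on the arc but not on $\lambda$. If $\lambda>2C_1$ and $P>0$, this gives $\dot P\ge2(\lambda-2C_1)P$.

By Lemma \ref{pencil}, there is a global solution $\Psi$ with $y(0)=1$ and $z(0)=0$. For this solution $P$ stays positive, and
\[
|y(T)|\ge e^{(\lambda-2C_1)T}.
\]
At the two ends of the arc, the norm $(y^2+|z|^2)^{1/2}$ is equivalent to $\|\Psi\|$, with constants independent of $\lambda$. So (\ref{upper}) gives
\[
e^{(\lambda-2C_1)T}\le C_2\,e^{\pi K\lambda}
\]
for all large $\lambda$, with $C_2$ independent of $\lambda$. Letting $\lambda\to\infty$, we obtain $T\le\pi K$. \hfill$\square$

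\section{Completeness of timelike curvature lines}\label{complete}

A trajectory of $Z$ can end only by approaching the zero set of $D$. We know nothing about the structure of this set. What we use is the smoothness of $D$ on the whole sphere.

\begin{lemma}\label{roots}
Let $D\ge0$ be a smooth function on $S^n$, and let $\delta>0$. Then
\[
\int_{\{D>0\}}D^{\delta-1}|dD|\,\vol<\infty .
\]
\end{lemma}

{\it Proof.} Fix an integer $r>1/\delta$. Let $\varphi$ be a function on $[0,1]$ with $|\varphi^{(r)}|\le M$, and let $0<\varepsilon\le1$. Divide $[0,1]$ into at most $2\varepsilon^{-1/r}$ intervals of length at most $\varepsilon^{1/r}$.

On each such interval $I$, let $p$ be the Taylor polynomial of $\varphi$ of degree $r-1$ at the left end. Then $|\varphi-p|\le M\varepsilon$ on $I$, and $\int_I|\varphi'-p'|\le M\varepsilon$. The polynomial $p$ has at most $r$ intervals of monotonicity. Hence
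\[
\int_{I\cap\{|\varphi|\le\varepsilon\}}|\varphi'|
\le M\varepsilon+\int_{I\cap\{|p|\le(M+1)\varepsilon\}}|p'|
\le M\varepsilon+2r(M+1)\varepsilon .
\]
Summing over the intervals, we get $\int_{\{|\varphi|\le\varepsilon\}}|\varphi'|\le C(r,M)\,\varepsilon^{1-1/r}$.

Cover $S^n$ by finitely many coordinate cubes, and apply this estimate to $D$ on every coordinate line. By Fubini's theorem,
\[
\int_{\{D\le\varepsilon\}}|dD|\,\vol\le C\varepsilon^{1-1/r}.
\]
So the integral of $D^{\delta-1}|dD|$ over $\{2^{-j-1}<D\le2^{-j}\}$ is at most $C'2^{-j(\delta-1/r)}$ for $j\geq0$. The sum over $j$ converges. \hfill$\square$

\begin{lemma}\label{long}
For $m$-almost every point of $\widetilde U$, the trajectory of $Z$ is defined for all $t\ge0$.
\end{lemma}

{\it Proof.} By (\ref{Z}), (\ref{small}) and Lemma \ref{roots},
\[
J:=\int_{\widetilde U}|Z\log D|\,dm
=\int_{\widetilde U}a_2\cdots a_n\,\frac{|e_1D|}{D}\,\vol
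\le2C\int_UD^{\frac1{2n}-1}|dD|\,\vol<\infty .
\]
Let $\Phi_t$ be the local flow of $Z$, and let $t_+(x)$ be the forward lifetime of $x$. The map $\Phi_t$ is a diffeomorphism of the open set $\{t_+>t\}$ onto an open subset of $\widetilde U$, and it preserves $m$. Therefore, for every $T>0$,
\[
\int_{\widetilde U}\int_0^{\min(T,\,t_+(x))}|Z\log D|(\Phi_tx)\,dt\,dm(x)\le TJ<\infty .
\]
So the inner integral is finite for almost every $x$.

Suppose that $t_+(x)\le T$. The trajectory of $x$ then leaves each of the compact sets $\{D\ge\varepsilon\}\subset\widetilde U$. Hence $\log D$ is unbounded below on it, and the inner integral is infinite. Thus $m\{t_+\le T\}=0$ for every $T$. \hfill$\square$

\begin{theorem}\label{main}
Let $\beta$ be an admissible tensor on $S^n$, $n\ge2$. Then at every point two of the principal normals $\eta_i$ are equal to one and the same null vector $\ell$, and $A_\ell=0$.
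\end{theorem}

{\it Proof.} If $U$ is not empty, then $m(\widetilde U)>0$. By Lemma \ref{long}, some trajectory of $Z$ is defined for all $t\ge0$. This contradicts Lemma \ref{short}. So $U$ is empty, and Lemma \ref{alg}(a) applies at every point. \hfill$\square$

\section{Isometric immersions of spheres}

\begin{theorem}\label{sph}
Let $f:S^n\to Q^{2n-1}(c)$, $n\ge2$, $c<1$, be an isometric immersion. Suppose that at least one of the following conditions holds:

{\rm(a)} the normal bundle of $f$ is flat;

{\rm(b)} $n=3$;

{\rm(c)} $f$ is real-analytic.

\noindent Then every point is a weak umbilic. Moreover, the normal vector $\xi$ in {\rm(\ref{wu})} can be chosen so that $\sqrt{1-c}\;\xi$ is a principal normal of multiplicity at least two.
\end{theorem}

{\it Proof.} (a) A parallel orthonormal normal frame identifies the normal bundle with $S^n\times\R^{n-1}$. Write $\Lo=\R^{n-1}\oplus\R$, with the last summand timelike, and put
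\[
\beta=\Bigl(\frac{\alpha}{\sqrt{1-c}},\,g\Bigr),\qquad v_0=(0,-1).
\]
The Codazzi, Gauss and Ricci equations of $f$ become (\ref{C}), (\ref{G}) and (\ref{R}), and (\ref{N}) is clear. The null vector of Theorem \ref{main} has the form $\ell=(\xi,1)$ with $|\xi|=1$. The equality $A_\ell=0$ is (\ref{wu}). The equalities $\eta_i=\eta_j=\ell$ say that $\alpha(e_i,e_i)=\alpha(e_j,e_j)=\sqrt{1-c}\;\xi$.

(b) We show that the normal bundle is flat. Let $S_1,S_2$ be the shape operators of an orthonormal normal frame at a point. In dimension three the Gauss equation reads
\[
\operatorname{adj}S_1+\operatorname{adj}S_2=(1-c)I,
\]
where $\operatorname{adj}$ denotes the adjugate matrix. The adjugate of a singular $3\times3$ matrix has rank at most one. So the determinant of the shape operator is not identically zero as a cubic form on the normal plane. After rotating the frame we may assume that $S_1$ and $S_2$ are both invertible. Then $(\det S_1)S_1^{-1}+(\det S_2)S_2^{-1}=(1-c)I$, so $S_1$ and $S_2$ commute. Now (a) applies.

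(c) We use the following algebraic result of Moore \cite{M77} (see also \cite[Chapter 5]{DT19}). In codimension $n-1$, at a point that is not a weak umbilic, $\alpha$ is diagonal in an orthonormal basis. Such points form an open set, on which the normal curvature therefore vanishes. If this set were not empty, the normal curvature would vanish identically by analyticity, and (a) would give a contradiction. So every point is a weak umbilic.

It remains to check the multiplicity. The form $\alpha-\sqrt{1-c}\,g\,\xi$ takes values in the $(n-2)$-dimensional Euclidean space $\xi^\perp$ and satisfies (\ref{G}). By the Chern--Kuiper inequality \cite{DT19}, such a form has a kernel of dimension at least $n-(n-2)=2$. \hfill$\square$

\medskip

For $n=2$, part (a) is Liebmann's theorem. For arbitrary $n$ and without further hypotheses, we obtain the following strengthening of the existence of one weak umbilic.

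\begin{corollary}
The set of weak umbilics of any isometric immersion $S^n\to Q^{2n-1}(c)$, $c<1$, has nonempty interior.
\end{corollary}

{\it Proof.} Otherwise, by the result of Moore just quoted, the normal curvature vanishes on a dense set, and hence everywhere. Then all points are weak umbilics by Theorem \ref{sph}(a), a contradiction. \hfill$\square$

\begin{corollary}
Let $f:S^3\to\R^5$ be an isometric immersion. Near each point of a dense open subset of $S^3\subset\R^4$, it is the restriction of an isometric immersion of a domain of $\R^4$ into $\R^5$.
\end{corollary}

{\it Proof.} Given Theorem \ref{sph}(b), the argument is the classical one for $n\ge4$ (cf. \cite{Er,He}). At each point
\[
\alpha=g\,\xi+\theta^2\mu,
\]
where $\theta$ is a unit covector and $\mu$ is a normal vector orthogonal to $\xi$. Let $O$ be the open set where $\mu\ne0$, that is, where $f$ is not umbilical. Let $O'$ be the interior of its complement. The union $O\cup O'$ is dense, and $\xi$ is smooth on it.

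For $x\in O\cup O'$ define an affine isometric map $L_x:\R^4\to\R^5$ by
\[
L_x(y)=f(x)+df_x(y^\top)+(1-x\cdot y)\,\xi(x),\qquad y^\top=y-(x\cdot y)x .
\]
Then $L_x(x)=f(x)$. Differentiation with respect to $x$ gives
\[
X\bigl(L_x(y)\bigr)=\theta(X)\,\theta(y^\top)\,\mu+(1-x\cdot y)\nabla^\perp_X\xi .
\]
On $O'$ the Codazzi equation gives $\nabla^\perp\xi=0$. So $L_x$ is locally constant there, and it is the required extension.

On $O$ the Codazzi equation gives $\nabla^\perp_X\xi=0$ for $X$ in the plane $\ker\theta$. Thus $\nabla^\perp\xi=\tau\,\theta\,\mu$ for some function $\tau$, and
\[
X\bigl(L_x(y)\bigr)=\theta(X)\bigl[\theta(y^\top)+\tau(1-x\cdot y)\bigr]\mu .
\]
The map $x\mapsto L_x$ therefore has rank one. Locally $L_x=\Lambda_{t(x)}$, where $t$ is a submersion with $\ker dt=\ker\theta$. The set $\{y:\partial_t\Lambda_t(y)=0\}$ is a hyperplane $\Pi_t$. It contains the level surface of $t$ and is transversal to $S^3$ along it. By the implicit function theorem, the hyperplanes $\Pi_t$ foliate a neighbourhood of the given point in $\R^4$. This extends $t$ to that neighbourhood. The map $F(y)=\Lambda_{t(y)}(y)$ extends $f$. Since $\partial_t\Lambda_t(y)=0$ on $\Pi_t$, its differential is the linear part of $\Lambda_{t(y)}$. Hence $F$ is isometric. \hfill$\square$

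\medskip

These results have no local version, and they fail for immersions with singularities. Write the points of $S^3$ as $(\cos s\,e^{i\varphi},\sin s\,e^{i\psi})$, $0\le s\le\pi/2$. For an integer $q\ge2$ put
\[
f=\Bigl(\sqrt{1-q^{-2}}\;s,\ \frac{\cos s}{q}\,e^{iq\varphi},\ \frac{\sin s}{q}\,e^{iq\psi}\Bigr)\in\R\times\mathbb C^2 .
\]
This map is Lipschitz on $S^3$. It is a smooth isometric immersion outside the two circles $s=0$ and $s=\pi/2$. The geodesics on which only $s$ varies go to helices of curvature $1/q<1$, which is incompatible with (\ref{wu}). So there are no weak umbilics. These geodesics are the timelike curvature lines. Their parameter length is $\frac\pi2\sqrt{1-q^{-2}}$, and they all end on the two singular circles.

\section{Conformally flat hypersurfaces}

\begin{theorem}\label{conf}
Let $M^n$, $n\ge3$, be a closed manifold with finite fundamental group. Let $f:M^n\to\R^{2n-2}$ be an immersion with flat normal bundle and conformally flat induced metric. Then at every point $f$ has a principal normal of multiplicity at least two.
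\end{theorem}

{\it Proof.} By Kuiper's theorem \cite{Ku}, a closed simply connected conformally flat manifold is conformally diffeomorphic to the sphere. Passing to the universal cover, we may assume that $M=S^n$ and $df\cdot df=\rho^2g$ with $\rho>0$.

Write $\R^{2n-1,1}=\R^{2n-2}\oplus\R\mathbf o\oplus\R\mathbf i$, where $\mathbf o$ and $\mathbf i$ are null and $\la\mathbf o,\mathbf i\ra=-1$. The map
\[
F=\rho^{-1}\bigl(\mathbf o+f+\tfrac12|f|^2\,\mathbf i\bigr)
\]
satisfies $\la F,F\ra=0$ and $\la dF,dF\ra=g$. Its normal bundle is Lorentzian of rank $n$, and $F$ is a parallel normal field. Its second fundamental form $\alpha_F$ satisfies $\la\alpha_F,F\ra=-g$. Put
\[
\beta=\alpha_F+\tfrac12\,g\,F .
\]
The Codazzi equation of $F$ gives (\ref{C}), with respect to the normal connection. Since $F$ is null and $\la\alpha_F,F\ra=-g$, the Gauss equation of $F$ becomes (\ref{G}).

For a normal vector $\xi$ of $f$, the vector $\hat\xi=\xi+(\xi\cdot f)\,\mathbf i$ is normal to the immersion $F$ and orthogonal to the vector $F$. Moreover, $\la\alpha_F,\hat\xi\ra=\rho^{-1}\,\alpha_f\cdot\xi$. Let $G$ be the null normal vector orthogonal to all the $\hat\xi$, with $\la F,G\ra=-1$. Then
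\begin{equation}\label{split}
\beta=\rho^{-1}\hat\alpha_f+g\,G+\sigma\,F
\end{equation}
for a symmetric bilinear form $\sigma$.

The normal bundle of $f$ is flat, so at each point there is a $g$-orthonormal basis $e_1,\dots,e_n$ in which $\alpha_f$ is diagonal. By (\ref{split}), $\beta(e_i,e_j)=\sigma(e_i,e_j)F$ for $i\ne j$. Choose a third index $l$. Relation (\ref{G}) gives
\[
-\sigma(e_i,e_j)=\la\beta(e_i,e_j),\beta(e_l,e_l)\ra=\la\beta(e_i,e_l),\beta(e_j,e_l)\ra=0 .
\]
Thus $\beta$ and $\alpha_F$ are diagonal in this basis. Hence (\ref{R}) holds, and by the Ricci equation the normal bundle of $F$ is flat.

A parallel frame identifies this bundle with $S^n\times\Lo$. The field $v_0=-F$ becomes a constant null vector satisfying (\ref{N}). So $\beta$ is admissible. By Theorem \ref{main}, at each point $\beta(e_i,e_i)=\beta(e_j,e_j)$ for some $i\ne j$. By (\ref{split}), $\alpha_f(e_i,e_i)=\alpha_f(e_j,e_j)$. \hfill$\square$

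\medskip

For $n=3$ the codimension is one, so the hypothesis on the normal bundle holds automatically.

\begin{corollary}
A closed conformally flat hypersurface immersed in $\R^4$, with finite fundamental group, has at most two distinct principal curvatures at every point.
\end{corollary}

By the Codazzi equation, the double principal curvature is constant along its curvature surfaces. So away from its umbilics the hypersurface is an envelope of a one-parameter family of spheres or hyperplanes, as in Cartan's theorem for $n\ge4$.

The global hypothesis is again essential. The cone in $\R^4$ over the Clifford torus in $S^3$ is conformally flat. Its principal curvatures at distance $r$ from the vertex are $-1/r$, $0$ and $1/r$, and they are distinct everywhere.

\end{document}
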